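\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nd}[1]{|#1|_{\dagger}}
\allowdisplaybreaks

\title{\bf Global performance metrics for synchronization of power systems without proportional machines: Exact cost and the role of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the machines of a power network are scaled copies of one another, the step response splits into a network-independent system frequency and a residual, and both can be evaluated in closed form. This result of Paganini and Mallada underlies much of the analytical work on low-inertia grids. In this paper we remove the proportionality assumption.

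For arbitrary strictly passive machines and any connected network, we compute exactly the energy dissipated by the deviation of the bus frequencies from the aggregate response. For the swing dynamics the formula needs two linear solves, and yields an upper bound with the best constant. We also show that the center-of-inertia (COI) frequency stays within $O(1/\lambda_1)$ of the aggregate response for all time, where $\lambda_1$ is the algebraic connectivity. This order is exact whenever proportionality fails.

With any number of turbine time constants, and without an under-damping condition, we prove that the aggregate Nadir is monotone in every inertia, damping, droop gain and time constant, and we determine exactly when there is an overshoot. In that range the COI Nadir decreases with the inertia of each bus, provided the network is sufficiently connected. Counterexamples show that connectivity cannot be omitted, and that the turbine structure cannot be replaced by passivity alone.
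\end{abstract}

\section{Introduction}

After a sudden loss of generation, the frequencies of a power grid fall together and also swing against each other. Operators judge the first effect by the largest excursion (Nadir) and the largest rate of change of frequency (RoCoF). The second is usually measured by a quadratic norm \cite{tegling,poolla}. As inverters replace rotating machines, one would like to know how these quantities depend on inertia.

Paganini and Mallada \cite{pm17,pm20} answered this question for \emph{proportional} machines, whose transfer functions agree up to scalar factors. The dynamics can then be diagonalized. The frequency of the center of inertia (COI),
\begin{equation}\label{eq.coi}
\bar w(t)=\frac{\sum_i m_iw_i(t)}{\sum_i m_i},
\end{equation}
is the response of a single machine, and the $\mathcal L_2$ norm of $\tilde w=w-\bar w\one$ is a sum over pairs of network modes. They argued from limiting cases that inertia matters little for the swing dynamics. They also proved that it reduces the Nadir when all turbines share one time constant and the response is under-damped. Proportionality remains a working assumption in later studies \cite{jiang,wang}.

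Less is known without it. The aggregate machine, obtained by adding the inverse transfer functions, describes the network in the limit of high connectivity \cite{pm20,mpm21,mpm23}. The time-domain result for this limit in \cite{mpm23} excludes step inputs. Liu, Liu and You \cite{liu} bound the distance between individual bus frequencies and an aggregate trajectory, allowing nonlinearities and abrupt disturbances. Min, Paganini and Mallada \cite{mpm21} observed in simulation that the COI follows the aggregate closely even when individual buses do not, and asked for a bound on this error. For the quadratic cost, Pagnier and Jacquod \cite{pagnier} evaluated an inertia-weighted norm under a uniform damping ratio, and found first-order corrections for weak heterogeneity.

Here we allow arbitrary heterogeneity, and use the symmetry and passivity of the closed loop in place of diagonalization. Theorem~\ref{thm.coi} answers the question of \cite{mpm21}: the bus errors are of order $\lambda_1^{-1/2}$, the COI error is of order $\lambda_1^{-1}$, and both exponents are optimal. Theorem~\ref{thm.cost} gives an exact synchronization cost, with each bus weighted by its dissipation. The number of terms depends on the order of the aggregate machine, and no network modes are needed.

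We then ask whether inertia always improves the Nadir. For the aggregate of any collection of first-order turbines it never makes it worse (Theorem~\ref{thm.nadir}). For the COI, strict improvement holds in all sufficiently connected networks in which the aggregate overshoots (Theorem~\ref{thm.network}). The unrestricted statement is false (Proposition~\ref{prop.counter}).

Section~\ref{sec.model} develops the general theory. Sections~\ref{sec.swing} and~\ref{sec.turbine} apply it to the swing and turbine models, and Section~\ref{sec.concl} concludes. The longer proofs are in the appendices.

\section{Dynamic model with arbitrary heterogeneity}\label{sec.model}

We use the linearized model of \cite{pm17}. There are $n\ge2$ buses, with angles $\theta$ and frequencies $w=\dot\theta$. The network draws the power $L\theta$, where $L$ is the Laplacian of a connected weighted graph, with smallest nonzero eigenvalue $\lambda_1$. Machine $i$ maps net power to frequency through $1/y_i(s)$, where
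\[
y_i(s)=m_is+c_i(s).
\]
The system starts at rest and a power step $u\in\mathbb R^n$ is applied at $t=0$. With $Y=\diag(y_i)$,
\begin{equation}\label{eq.S}
w(s)=S(s)u,\qquad S(s):=(sY(s)+L)^{-1}.
\end{equation}
A signal and its Laplace transform share a symbol, and are distinguished by the argument.

\begin{example}[Swing dynamics]\label{ex.swing}
Here $c_i(s)=d_i>0$.
\end{example}

\begin{example}[Turbine dynamics]\label{ex.turbine}
Let $\tau_1>\dots>\tau_K>0$ be the time constants present in the system, and
\[
c_i(s)=d_i+\sum_{k=1}^K\frac{\rho_{ik}}{\tau_ks+1},\qquad d_i>0,\quad\rho_{ik}\ge0,\quad\rho_k:=\sum_i\rho_{ik}>0 .
\]
The $\rho_{ik}$ are inverse droop coefficients. The case solved in \cite{pm17} has $K=1$, with $m_i$, $d_i$ and $\rho_{i1}$ proportional.
\end{example}

\subsection{The family of machines}

Our only hypothesis is a form of the passivity condition used in \cite{pm20} to guarantee stability. Both examples satisfy it.

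\begin{assumption}\label{ass}
For each $i$, $m_i>0$, the function $c_i$ is real rational, proper and stable, and $\re c_i(j\omega)>0$ for all real $\omega$.
\end{assumption}

Machine parameters without a bus index denote \emph{totals}: $m=\sum_im_i$, $d=\sum_id_i$, $c=\sum_ic_i$, $y=ms+c$ and $\rho=\sum_k\rho_k$. We also put
\[
M=\diag(m_i),\qquad \mu=M\one/m,\qquad\sigma=\one^Tu,\qquad C(\omega)=\diag(\re c_i(j\omega)),
\]
so that $\bar w=\mu^Tw$. The Euclidean norm is $|\cdot|$, the coordinate vectors are $\ee_i$, and the columns of $U$ are an orthonormal basis of $\one^\perp$. For $x\perp\one$ let
\[
\nd{x}=(x^TL^\dagger x)^{1/2}\le\lambda_1^{-1/2}|x|.
\]
Thus $R_{ik}=\nd{\ee_i-\ee_k}^2$ is the effective resistance between buses $i$ and $k$.

\subsection{A substitute for diagonalization}

The closed loop no longer has real modes, but it is a continuous superposition of undamped ones. This is the classical representation of a reciprocal positive real impedance (see \cite{anderson} for background), and we prove the form we need. Write $\theta(t)=\Theta(t)u$, so that $\dot\Theta$ has transform $S$. For $\omega>0$ define
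\[
W(\omega)=\tfrac2\pi\,S(j\omega)^*C(\omega)S(j\omega).
\]

\begin{lemma}\label{lem.spec}
The matrix $T(s)=sS(s)$ is stable and strictly proper. For $x\perp\one$, so is $S(s)x$, and $LS(s)x\to x$ as $s\to0$. The matrix $W(\omega)$ is real, symmetric and positive semidefinite. For real $x\perp\one$ and $a>0$,
\begin{gather}
\ddot\Theta(t)=\int_0^\infty\omega^2\cos(\omega t)\,W\,d\omega,\qquad
\int_0^\infty\omega^2W\,d\omega=M^{-1},\qquad
\int_0^\infty x^TWx\,d\omega=\nd{x}^2,\label{eq.spec}\\
\int_0^\infty\frac{a^2\,x^TWx}{a^2+\omega^2}\,d\omega=\nd{x}^2-x^TS(a)x\le a\,x^TL^\dagger Y(a)L^\dagger x.\label{eq.res}
\end{gather}
\end{lemma}

\begin{proof}
By the Poisson formula, $\re c_i>0$ on the closed right half-plane. For $s\ne0$ in that set, $T^{-1}=Y+L/s$ has positive definite Hermitian part and is invertible. Near $s=0$, write $S(s)x=\alpha\one+U\beta$ for an arbitrary $x$. Then
\[
\begin{bmatrix}y&\one^TYU\\ sU^TY\one&U^T(sY+L)U\end{bmatrix}
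\begin{bmatrix}\alpha\\ \beta\end{bmatrix}=
\begin{bmatrix}\one^Tx/s\\ U^Tx\end{bmatrix}.
\]
At $s=0$ this matrix is block triangular and invertible. So $Sx$ has at most a simple pole there, and none if $x\perp\one$. In the latter case $LSx=x-sYSx\to x$. At infinity, $T=M^{-1}/s+O(s^{-2})$.

Since $T$ is symmetric, its entrywise real part on the imaginary axis is
\[
\re T=\tfrac12(T+T^*)=T^*CT=\tfrac\pi2\omega^2W .
\]
Hence $W$ is real. The continuous integrable function $\ddot\Theta(|t|)$ has the integrable Fourier transform $2\re T$. Inversion gives the first identity in \eqref{eq.spec}, and $t=0$ gives the second. Integrating in $t$,
\begin{equation}\label{eq.theta}
\dot\Theta(t)=\int_0^\infty\omega\sin(\omega t)\,W\,d\omega,\qquad
\Theta(t)=\int_0^\infty(1-\cos\omega t)\,W\,d\omega .
\end{equation}
For $x\perp\one$, the function $x^TWx$ is integrable, and $x^T\Theta(t)x$ tends to $\lim_{s\to0}x^TS(s)x=\nd{x}^2$ as $t\to\infty$. The Riemann--Lebesgue lemma gives the third identity.

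The Laplace transform of the first identity is $S(a)=\int\omega^2(a^2+\omega^2)^{-1}W\,d\omega$, which gives the equality in \eqref{eq.res}. For the inequality, take $\xi=L^\dagger x$ in $x^TS(a)x\ge2x^T\xi-\xi^TS(a)^{-1}\xi$.
\end{proof}

Cauchy--Schwarz in \eqref{eq.theta} now shows that, for $x,x'\perp\one$, any $b\in\mathbb R^n$ and all $t\ge0$,
\begin{equation}\label{eq.kernel}
|b^T\dot\Theta(t)x|\le|M^{-1/2}b|\,\nd{x},\qquad|x'^T\Theta(t)x|\le2\nd{x'}\nd{x}.
\end{equation}

\subsection{Step response decomposition}

Let $\hat g(s)=1/y(s)$ be the aggregate machine of \cite{pm20,mpm21}, and let $h(t)$ be its unit step response, so that $\hat g(t)=\dot h(t)$. We define the \emph{aggregate frequency} $\hat w$ and the deviation $z$ by
\begin{equation}\label{eq.decomp}
w(t)=\hat w(t)\one+z(t),\qquad\hat w(t)=\sigma h(t).
\end{equation}
To describe $z$, put
\[
p(s)=\frac{Y(s)\one}{y(s)},\qquad q(s)=\mu-p(s),\qquad V(s)=u-\sigma p(s).
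\]
These functions are stable, $q$ is strictly proper, and $\one^Tq=\one^TV=0$. Let $v(t)$ have transform $V(s)/s$. It is the power that the buses would send into the network if they moved in unison. It satisfies $\dot v=\sigma q$, and its initial and final values are
\[
v_0=u-\sigma\mu,\qquad v_\infty=u-\sigma p(0).
\]
None of $\hat w$, $q$ and $v$ depends on the network.

Since $L\one=0$, we have $(sY+L)\one\hat w(s)=\sigma p(s)$, and therefore $(sY+L)z=V$. Multiplication by $\one^T$ gives $p^Tz=0$. Hence
\begin{equation}\label{eq.z}
z(s)=S(s)V(s),\qquad \bar w(s)-\hat w(s)=\mu^Tz(s)=q(s)^TS(s)V(s).
\end{equation}
By Lemma~\ref{lem.spec}, $z(t)$ decays exponentially. The machines are proportional exactly when $q=0$. In that case $\hat w=\bar w$, $z=\tilde w$, and \eqref{eq.decomp} is the decomposition of \cite{pm17}.

\subsection{System frequency}

In the last expression of \eqref{eq.z}, $S$ has a vector orthogonal to $\one$ on \emph{both} sides. This is why the COI is closer to the aggregate than the individual buses are. For a signal $x(t)\perp\one$ let
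\[
\Var(x)=\nd{x(0^+)}+\int_0^\infty\nd{\dot x(t)}\,dt,
\]
and define $\Var_M(x)$ in the same way with the norm $|M^{-1/2}x|$. Below, constants in $O(\cdot)$ may depend on the machines and on $u$, but not on $L$.

\begin{theorem}\label{thm.coi}
Under Assumption~\ref{ass}, for every connected network and all $t>0$,
\begin{align}
|M^{1/2}z(t)|&\le\Var(v)=O(\lambda_1^{-1/2}),\label{eq.bus}\\
|\bar w(t)-\hat w(t)|&\le2\Var(q)\Var(v)=O(\lambda_1^{-1}),\label{eq.coierr}\\
|\dot{\bar w}(t)-\dot{\hat w}(t)|&\le\Var_M(q)\Var(v)=O(\lambda_1^{-1/2}).\label{eq.rocoferr}
\end{align}
None of the three exponents can be improved. Moreover, if the machines are not proportional, there is a step $u$ such that $\liminf_{\gamma\to\infty}\gamma\|\bar w-\hat w\|_\infty>0$ along every family $L=\gamma L_0$.
\end{theorem}

\begin{proof}
Let $dv$ and $dq$ be the derivatives of $v$ and $q$ as measures, including the jumps at $t=0$. Their transforms are $V(s)$ and $sq(s)$. By \eqref{eq.z},
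\[
z=\dot\Theta*dv,\qquad\bar w-\hat w=dq^T*\Theta*dv,\qquad\dot{\bar w}-\dot{\hat w}=dq^T*\dot\Theta*dv .
\]
The upper bounds follow from \eqref{eq.kernel}.

For the lower bounds take $L=\gamma L_0$, and use $\|f\|_\infty\ge|sf(s)|$ for real $s>0$. If $q\ne0$, choose $s_0>0$ with $q(s_0)\ne0$ and let $u=q(s_0)$. Then $\sigma=0$ and $V=u$. By \eqref{eq.res},
\[
\gamma\,(\bar w(s_0)-\hat w(s_0))=\gamma\,u^TS(s_0)u\longrightarrow u^TL_0^\dagger u>0 .
\]
For the other two bounds take $s=\sqrt\gamma$. Then
\[
\sqrt\gamma\,sz(s)\to(M+L_0)^{-1}v_0,\qquad
\sqrt\gamma\,s^2(\bar w(s)-\hat w(s))\to q(0^+)^T(M+L_0)^{-1}v_0 .
\]
Both limits are nonzero if $u=q(0^+)\ne0$, where $q(0^+)$ is the initial value in time. This choice is possible for any non-proportional swing machines, by \eqref{eq.swingq} below.
\end{proof}

\begin{remark}
It follows that the COI frequency is independent of the network, for every step, \emph{only if} the machines are proportional. A network-independent $\bar w$ must equal $\hat w$ by \eqref{eq.coierr}, and the lower bound rules this out. So the passage from $\bar w$ to $\hat w$ in \eqref{eq.decomp} cannot be avoided.
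\end{remark}

\subsection{The cost of deviations from synchrony}

We measure $z$ by the energy it would dissipate in the machines:
\begin{equation}\label{eq.J}
J:=\frac1\pi\int_0^\infty z(j\omega)^*C(\omega)z(j\omega)\,d\omega=\frac12\int_0^\infty V(j\omega)^*W(\omega)V(j\omega)\,d\omega .
\end{equation}
For the swing dynamics, $J=\sum_id_i\|z_i\|_2^2$. The cost $\|\tilde w\|_2^2$ of \cite{pm17} is unweighted, and we compare the two in Sections~\ref{sec.swing} and~\ref{sec.turbine}.

\begin{theorem}\label{thm.cost}
Under Assumption~\ref{ass}, expand $v(t)=v_\infty+\sum_{k,l}b_{kl}\,t^le^{-a_kt}$, where the $-a_k$ are the poles of $p$. Then, for every connected network,
\[
J=\tfrac12\nd{v_\infty}^2+\sum_{k,l}(-1)^l\,b_{kl}^T\,S^{(l)}(a_k)\,u .
\]
In particular, if the poles are simple,
\begin{equation}\label{eq.closed}
J=\tfrac12\,v_\infty^TL^\dagger v_\infty+\sum_kb_k^T\big(a_kY(a_k)+L\big)^{-1}u,\qquad
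b_k=\frac{\sigma}{a_k}\operatorname*{Res}_{s=-a_k}p(s).
\end{equation}
In all cases,
\begin{equation}\label{eq.high}
J=\tfrac12\nd{u-\sigma\mu}^2+O(\lambda_1^{-2}),
\end{equation}
and the error term vanishes for proportional machines.
\end{theorem}

\begin{proof}
On the imaginary axis $L/s$ is skew-Hermitian, so
\[
z^*Cz=\re\big[z^*(Y+L/s)z\big]=\re\big[z^*v_\infty/s\big]+\re\big[z^*(V-v_\infty)/s\big].
\]
The first term is $-\im f(j\omega)/\omega$, where $f=v_\infty^Tz$. By Dirichlet's integral and Lemma~\ref{lem.spec}, it contributes to $J$ the amount
\[
\frac1\pi\int_0^\infty\!\!\int_0^\infty f(t)\frac{\sin\omega t}{\omega}\,dt\,d\omega=\frac12\int_0^\infty f(t)\,dt=\tfrac12\nd{v_\infty}^2 .
\]
By Parseval's identity the second term contributes $\int_0^\infty(v(t)-v_\infty)^Tz(t)\,dt$. Since $v(t)-v_\infty\perp\one$, we may replace $z$ by $w$ in this integral. Now $\int_0^\infty t^le^{-at}w(t)\,dt=(-1)^lS^{(l)}(a)u$ for $\re a>0$, which proves the closed form.

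To obtain \eqref{eq.high}, write $V=v_0+\sigma q$. Because $W$ is real,
\[
V^*WV-v_0^TWv_0=2\sigma\,v_0^TW\re q+\sigma^2q^*Wq .
\]
Both $|\re q(j\omega)|$ and $|q(j\omega)|^2$ are $O((1+\omega^2)^{-1})$. The right side is therefore $O\big((1+\omega^2)^{-1}\tr(U^TWU)\big)$, and its integral is $O(\lambda_1^{-2})$ by \eqref{eq.res} with $a=1$. It is zero if $q=0$.
\end{proof}

\begin{remark}
The numbers $a_k$ and the vectors $b_k$ do not depend on the network. By \eqref{eq.high}, the leading term of the cost depends on the machines only through the inertia \emph{shares} $\mu$. Total inertia, damping and turbines enter at the next order.
\end{remark}

\section{Application to the swing dynamics}\label{sec.swing}

Consider Example~\ref{ex.swing}, and put $D=\diag(d_i)$, $\delta=D\one/d$ and $a=d/m$. Then
\begin{equation}\label{eq.swingq}
q(t)=ae^{-at}(\mu-\delta),\qquad v_\infty=u-\sigma\delta,\qquad V(s)=\frac{sv_0+av_\infty}{s+a}.
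\end{equation}

\subsection{System frequency}

The aggregate frequency is monotone, and \eqref{eq.coierr} becomes
\[
\sup_{t\ge0}\Big|\bar w(t)-\frac\sigma d(1-e^{-at})\Big|\le4a\,\nd{\mu-\delta}\big(\nd{v_0}+|\sigma|\,\nd{\mu-\delta}\big).
\]
Any overshoot of the COI is thus controlled by the electrical distance between the distributions of inertia and damping. For a step at one bus, the bound is at most $8a|\sigma|\max_{i,k}R_{ik}$.

\subsection{Synchronization cost}

Define
\[
\mathcal R=\max_k\nd{u-\sigma\ee_k}^2,\qquad\chi=\sum_i\mu_i^2/\delta_i .
\]
The number $\mathcal R$ involves no machine parameters, and equals $\sigma^2\max_kR_{ik}$ for a step at bus $i$. Also $1\le\chi\le d/d_{\min}$, with $\chi=1$ for proportional machines.

\begin{proposition}\label{prop.swing}
For arbitrary $m_i,d_i>0$, with $S(a)=(L+aD+a^2M)^{-1}$,
\begin{equation}\label{eq.swingJ}
J=\tfrac12\,v_0^TS(a)v_0+\tfrac12\,v_\infty^T\big(L^\dagger-S(a)\big)v_\infty .
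\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] $J\le\frac12(\nd{v_0}^2+\nd{v_\infty}^2)$, and the constant $\frac12$ is best possible.
\item[(b)] For fixed $L$, $D$ and $u$, the supremum of $J$ over all inertias lies in $[\mathcal R/2,\mathcal R]$.
\item[(c)] $J\le\int_0^\infty\tilde w^TD\tilde w\,dt\le\chi J$. Hence $J/d_{\max}\le\|\tilde w\|_2^2\le\chi J/d_{\min}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app.swing}. We draw three consequences.
\begin{itemize}
\item For proportional machines $v_0=v_\infty$, and $J=\frac12\nd{v_0}^2$. Up to normalization this is the value found in \cite[Prop.~2]{pagnier}. By (c), scaling all inertias then changes $\|\tilde w\|_2^2$ by a factor of at most $d_{\max}/d_{\min}$.
\item In general, with $\mu$ fixed, $J$ tends to $\frac12\nd{v_\infty}^2$ as $m\to0$ and to $\frac12\nd{v_0}^2$ as $m\to\infty$. High inertia is better than low inertia exactly when $\sigma\mu$ is electrically closer to the disturbance than $\sigma\delta$ is.
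\item For every amount and placement of inertia, $\|\tilde w\|_2^2\le d\,\mathcal R/d_{\min}^2$. This makes precise, for all swing networks, the limited role of inertia suggested in \cite{pm17}.
\end{itemize}

\section{Model with turbine dynamics}\label{sec.turbine}

In Example~\ref{ex.turbine} the aggregate machine has order $K+1$, with
\[
y(s)=ms+d+\sum_{k=1}^K\frac{\rho_k}{\tau_ks+1}.
\]
For $K=1$, monotonicity of the Nadir was obtained in \cite{pm17} by differentiating an explicit formula. For general $K$ we argue from the shape of the response.

\subsection{System frequency}

\subsubsection{Nadir of the aggregate}

The aggregate Nadir is $\|\hat w\|_\infty=|\sigma|N$, where $N=\|h\|_\infty$. Define
\[
\Phi(t)=d+\sum_k\rho_k(1-e^{-t/\tau_k}),\qquad
m_c=\min_{0<x<1/\tau_1}\frac1x\Big(d+\sum_k\frac{\rho_k}{1-\tau_kx}\Big).
\]
The curve $\Phi$ is the total primary response to a unit step in frequency.

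\begin{theorem}[Nadir]\label{thm.nadir}
For any machines as in Example~\ref{ex.turbine}:
\begin{enumerate}
\item[(a)] If $m\ge m_c$, then $h$ is increasing and $N=1/(d+\rho)$.
\item[(b)] If $m<m_c$, then $\dot h$ has a first zero $t^*$. We have $N=h(t^*)>1/(d+\rho)$, and $|h(t)|<N$ for all $t\ne t^*$.
\item[(c)] Let two such systems satisfy $m^{(1)}\ge m^{(0)}$ and $\Phi^{(1)}(t)\ge\Phi^{(0)}(t)$ for all $t\ge0$. Then $N^{(1)}\le N^{(0)}$. The inequality is strict if $y^{(1)}\ne y^{(0)}$ and $m^{(1)}<m_c^{(1)}$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app.nadir}, starts from the identity $\partial h/\partial m=-\hat g*\hat g$. The right side is negative up to the first peak, so the main task is to show that no later excursion is larger. Some consequences follow.
\begin{itemize}
\item $N$ is strictly decreasing in $m$ on $(0,m_c)$ and constant afterwards. This includes the over-damped overshoot at low inertia, which was set aside in \cite{pm17}.
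\item $N$ is nonincreasing in each $d_i$ and $\rho_{ik}$, and nondecreasing in each time constant.
\item For $K=1$, $m_c=\tau_1(\sqrt\rho+\sqrt{d+\rho})^2$. Nadir elimination in this second-order case was characterized in \cite{jiang}.
\item Let $N_1(\tau)$ be the value of $N$ when every time constant is replaced by $\tau$. In the under-damped range it is given by the formula of \cite{pm17}. With $\tau_H=\rho/\sum_k(\rho_k/\tau_k)$, part (c) and the concavity of $x\mapsto1-e^{-xt}$ give
\[
N_1(\tau_H)\le N\le N_1(\tau_1).
\]
So aggregation by this weighted harmonic mean can only underestimate the Nadir. See \cite{mpm21} for a discussion of such aggregation rules.
\end{itemize}

\subsubsection{Nadir of the center of inertia}

By \eqref{eq.coierr}, $\|\bar w\|_\infty=|\sigma|N+O(\lambda_1^{-1})$. Closeness of the values does not by itself transfer monotonicity. Appendix~\ref{app.network} shows that the sensitivities to inertia are also close, which gives the next result.

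\begin{theorem}\label{thm.network}
In Example~\ref{ex.turbine}, fix the functions $c_i$ and a step with $\sigma\ne0$. Let $\mathcal M\subset(0,\infty)^n$ be a compact box of inertia vectors on which $m<m_c$. There is a $\Lambda$ such that, for every network with $\lambda_1\ge\Lambda$, the COI Nadir $\|\bar w\|_\infty$ is strictly decreasing in each $m_i$ on $\mathcal M$.
\end{theorem}

One might hope for monotonicity in every network, or for all machines satisfying Assumption~\ref{ass}. Both fail, even when all inertias are scaled together.

\begin{proposition}\label{prop.counter}
\leavevmode
\begin{enumerate}
\item[(a)] There is a two-bus network of machines as in Example~\ref{ex.turbine}, with a step at one bus, in which multiplying both inertias by $6$ increases $\|\bar w\|_\infty$, although $m<m_c$ throughout.
\item[(b)] There is a function $c$ satisfying Assumption~\ref{ass} for which an increase in $m$ increases $N$. The same then holds for the COI Nadir of any network of proportional machines with this aggregate, whenever $\sigma\ne0$.
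\end{enumerate}
\end{proposition}

The examples are in Appendix~\ref{app.counter}.

\subsubsection{RoCoF}

The scalar version of \eqref{eq.spec} writes $\hat g(t)$ as the cosine transform of a positive function. Hence $|\hat g(t)|\le\hat g(0^+)=1/m$; this property of passive aggregates appears in \cite{haberle}. Since $\dot{\bar w}(0^+)=\sigma/m$, the estimate \eqref{eq.rocoferr} extends it to the network:
\[
\frac{|\sigma|}m\le\|\dot{\bar w}\|_\infty\le\frac{|\sigma|}m+\Var_M(q)\Var(v).
\]
This needs only Assumption~\ref{ass}. For $q=0$ it is the RoCoF formula of \cite{pm17}.

\subsection{Synchronization cost}

The cost now counts the dissipation in the dampers and in the turbines:
\[
J=\sum_id_i\|z_i\|_2^2+\sum_{i,k}\rho_{ik}\Big\|\frac{z_i}{\tau_ks+1}\Big\|_2^2 .
\]
The poles of $p$ are among the $K+1$ zeros $-a_k$ of $y$. When these are simple, \eqref{eq.closed} reads
\[
J=\tfrac12\nd{v_\infty}^2+\sigma\sum_{k=1}^{K+1}\frac{\one^TY(-a_k)\big(a_kY(a_k)+L\big)^{-1}u}{a_k\,y'(-a_k)}.
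\]
With a common time constant the sum has two terms, whatever the inertias, dampings and droops.

For proportional machines $J=\frac12\nd{v_0}^2$ does not depend on $m$. The benefit of inertia found in \cite{pm17} for homogeneous machines is therefore a transfer of a fixed amount of dissipation from the dampers to the turbines.

There is again a bound free of inertia. Write $V=\sum_ip_i(s)(u-\sigma\ee_i)$. Minkowski's inequality in \eqref{eq.J} gives $\sqrt{2J}\le\sqrt{\mathcal R}\sum_i\sup_\omega|p_i(j\omega)|$. Now $p_i=\mu_i(1-c/y)+c_i/y$, and on the imaginary axis $|c_i|\le c_i(0)$ and $|y|\ge d$. Using also $\tilde w=z-\one\mu^Tz$, we obtain
\[
J\le\tfrac12\Big(3+\frac{2\rho}d\Big)^2\mathcal R,\qquad\|\tilde w\|_2^2\le\frac{(1+\sqrt n)^2}{d_{\min}}\,J .
\]

\section{Conclusions}\label{sec.concl}

Proportionality is needed for the COI frequency to be exactly independent of the network. It is not needed for a decomposition of the step response with a closed-form cost. Without it, the COI differs from a network-independent signal by an amount of exact order $1/\lambda_1$.

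The conclusions of \cite{pm17} about inertia extend in a definite form. The synchronization cost is bounded uniformly over all inertias. The aggregate Nadir improves with inertia for any mix of first-order turbines, until the overshoot disappears at $m_c$. The COI Nadir inherits this property in well-connected networks, and can lose it in others.

Three points are not settled here. The unweighted cost is bounded through $J$ but not evaluated exactly. The worst swing cost over all inertias is determined only within a factor of two. Finally, the threshold $\Lambda$ in Theorem~\ref{thm.network} comes from a compactness argument and is not explicit.

\appendix

\section{Proof of Proposition~\ref{prop.swing}}\label{app.swing}

Since $W$ is real and symmetric, the cross terms cancel when \eqref{eq.swingq} is inserted in \eqref{eq.J}:
\[
V^*WV=\frac{\omega^2\,v_0^TWv_0+a^2\,v_\infty^TWv_\infty}{\omega^2+a^2}.
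\]
Integration, using \eqref{eq.spec} and \eqref{eq.res}, gives \eqref{eq.swingJ} and the inequality in (a).

To see that the constant is best possible, take three buses. Give the line $\{1,3\}$ weight $\gamma\ge1$ and the line $\{2,3\}$ weight $1/\gamma$. Let $m=d=1$ and
\[
\delta=\tfrac13\one,\qquad u=\delta+\frac{\ee_2-\ee_3}{6\gamma},\qquad\mu=u-\frac{\ee_1-\ee_3}{6}.
\]
Then $\mu$ is positive, $\sigma=a=1$, and $\nd{v_0}^2=\nd{v_\infty}^2=1/(36\gamma)$. Since $S(a)\preceq3I$, we have $v_\infty^TS(a)v_\infty\le1/(6\gamma^2)$. By Cauchy--Schwarz,
\[
v_0^TS(a)v_0\ge\frac{(v_0^T\ee_1)^2}{\ee_1^TS(a)^{-1}\ee_1}=\frac1{36(\gamma+1/2)}.
\]
Hence $J/(\nd{v_0}^2+\nd{v_\infty}^2)\to\frac12$ as $\gamma\to\infty$.

For (b), both $v_0$ and $v_\infty$ are convex combinations of the vectors $u-\sigma\ee_k$, so (a) gives $J\le\mathcal R$. Next, $aY(a)=(d^2/m)\diag(\mu+\delta)$. Keep $\mu$ fixed. As $m\to0$, $S(a)\to0$ and $J\to\frac12\nd{v_\infty}^2$. As $m\to\infty$, \eqref{eq.res} gives $x^TS(a)x\to\nd{x}^2$ for $x\perp\one$, so $J\to\frac12\nd{v_0}^2$. Letting $\mu$ approach a maximizing $\ee_k$ proves the lower bound.

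For (c), let $\bar z=\mu^Tz$, so that $\tilde w=z-\bar z\one$. The identity $p^Tz=0$ says that $\one^TDz=-m\dot{\bar z}$. Since $\bar z$ vanishes at $t=0$ and at infinity,
\[
\int_0^\infty\tilde w^TD\tilde w\,dt=J+2m\int_0^\infty\bar z\dot{\bar z}\,dt+d\|\bar z\|_2^2=J+d\|\bar z\|_2^2 .
\]
Also $\bar z(s)=q^Tz=\frac a{s+a}(\mu-\delta)^Tz$, and this filter has gain at most one. By Cauchy--Schwarz,
\[
d\|\bar z\|_2^2\le J\sum_i\frac{(\mu_i-\delta_i)^2}{\delta_i}=(\chi-1)J .
\]
This proves (c).\qed

\section{Proof of Theorem~\ref{thm.nadir}}\label{app.nadir}

We first reduce the aggregate machine to a single damped oscillator with a positive, nonincreasing forcing term. The interlacing step is the one familiar from RC network theory. Put $\alpha_k=1/\tau_k$ and $\zeta_0=0$.

\begin{lemma}\label{lem.osc}
There are numbers $\zeta_l\in(\alpha_l,\alpha_{l+1})$, $1\le l<K$, and a real monic Hurwitz quadratic $Q$ such that
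\begin{equation}\label{eq.factor}
y(s)=m\,Q(s)\frac{\prod_{l=1}^{K-1}(s+\zeta_l)}{\prod_{k=1}^K(s+\alpha_k)}.
\end{equation}
For $t>0$ the step response satisfies
\begin{equation}\label{eq.osc}
Q\Big(\frac d{dt}\Big)h=F(t):=\sum_{l=0}^{K-1}\gamma_le^{-\zeta_lt},\qquad h(0)=0,\quad\dot h(0)=\frac1m,
\end{equation}
with every $\gamma_l>0$.
\end{lemma}

\begin{proof}
On $(-\alpha_{l+1},-\alpha_l)$ the function $y$ runs from $+\infty$ to $-\infty$, so it has a zero $-\zeta_l$. Its numerator has degree $K+1$, which leaves a quadratic factor. This factor is Hurwitz because $\re y>0$ on the closed right half-plane. Partial fractions give
\[
Q(s)h(s)=\frac{\prod_{k=1}^K(s+\alpha_k)}{m\prod_{l=0}^{K-1}(s+\zeta_l)}=\frac1m+\sum_{l=0}^{K-1}\frac{\gamma_l}{s+\zeta_l},\qquad
\gamma_l=\frac{\prod_k(\alpha_k-\zeta_l)}{m\prod_{l'\ne l}(\zeta_{l'}-\zeta_l)}.
\]
The numerator and the denominator of $\gamma_l$ each have exactly $l$ negative factors.
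\end{proof}

Let $\kappa$ be the impulse response of $1/Q$, and $\psi(t)=\int_0^t\kappa$. Then $\psi(t)>0$ for all $t>0$. Indeed, $\kappa>0$ if $Q$ has real roots. If the roots are $-\eta\pm j\Omega$ with $\Omega>0$, then $\kappa(t)=e^{-\eta t}\sin(\Omega t)/\Omega$ has alternating lobes of strictly decreasing area.

\medskip\noindent\emph{Part (a).}
If $m\ge m_c$, then $y(-x)\le0$ for some $x\in(0,\alpha_1)$, while $y(-x)>0$ near both ends of this interval. So $Q(s)=(s+x_1)(s+x_2)$ with $x_1,x_2\in(0,\alpha_1)$, and
\[
\hat g(s)=\frac1{m(s+x_1)}\cdot\frac{s+\alpha_1}{s+x_2}\prod_{l=1}^{K-1}\frac{s+\alpha_{l+1}}{s+\zeta_l}.
\]
Each factor after the first is the transform of a unit impulse plus a positive exponential. Hence $\dot h=\hat g>0$.

\medskip\noindent\emph{Part (b).}
If $m<m_c$, then $\hat g(s)$ has no real pole in $[-\alpha_1,\infty)$ and vanishes at $s=-\alpha_1$. For a nonnegative function, a finite abscissa of convergence of the Laplace transform is a singular point of the transform \cite[Ch.~II, \S5]{widder}. If $\hat g(t)$ were nonnegative, its transform would therefore converge at $-\alpha_1$ and be positive there, a contradiction. So $\dot h$ has a first zero $t^*>0$. The function $h$ is strictly increasing on $[0,t^*]$, and $\ddot h(t^*)\le0$.

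Let $x(t)=h(t^*)-h(t^*+t)$. By \eqref{eq.osc},
\[
Q\Big(\frac d{dt}\Big)x=f(t):=Q(0)h(t^*)-F(t^*+t),\qquad x(0)=\dot x(0)=0 .
\]
Here $f(0)=-\ddot h(t^*)\ge0$. If $K\ge2$, then $\dot f>0$. If $K=1$, then $f$ is constant, and it is nonzero because the analytic function $h$ is not constant. In both cases
\[
x(t)=f(0)\psi(t)+\int_0^t\psi(t-r)\dot f(r)\,dr>0\quad(t>0),\qquad x(\infty)=\frac{f(\infty)}{Q(0)}>0 .
\]
Thus $h(t)<h(t^*)$ for $t\ne t^*$, and $h(\infty)=1/(d+\rho)<h(t^*)$.

It remains to bound the negative values of $h=\kappa/m+\kappa*F$. If $Q$ has real roots, there are none. Otherwise put $\ell=\pi/\Omega$. Then $\kappa\ge0$ and $h\ge0$ on $[0,\ell]$. A shift by $\ell$ multiplies every homogeneous solution of \eqref{eq.osc} by $-e^{-\eta\ell}$. So for $t\ge0$,
\[
h(t+\ell)=-e^{-\eta\ell}h(t)+\int_0^\ell\kappa(\ell-r)F(t+r)\,dr\ge-e^{-\eta\ell}h(t^*).
\]
This proves (b).

\medskip\noindent\emph{Part (c).}
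For $\xi\in[0,1]$ let $y_\xi=(1-\xi)y^{(0)}+\xi y^{(1)}$, which is again of the form considered. Using the time constants of both systems, its step response has the realization
\[
m\dot h=1-dh-\sum_k\rho_kx_k,\qquad\tau_k\dot x_k=h-x_k ,
\]
with coefficients continuous in $\xi$. Each eigenvalue is a zero of $y_\xi$ or one of the $-1/\tau_k$, so the realization is stable for all $\xi$. Hence $h_\xi$ is continuous in $\xi$ in the supremum norm, and $N_\xi$ is continuous.

Differentiating $h_\xi(s)=1/(sy_\xi(s))$, and noting that $\Phi$ has transform $c(s)/s$, gives
\begin{equation}\label{eq.sens}
\partial_\xi h_\xi=-(m^{(1)}-m^{(0)})\,\hat g_\xi*\hat g_\xi-\hat g_\xi*\hat g_\xi*(\Phi^{(1)}-\Phi^{(0)}).
\end{equation}
Fix $\xi\in(0,1]$. If system $\xi$ is in case (a), then for all $\xi'<\xi$,
\[
N_\xi=1/\Phi_\xi(\infty)\le1/\Phi_{\xi'}(\infty)\le N_{\xi'} .
\]
If it is in case (b), with first peak $t^*$, then $N_{\xi'}\ge h_{\xi'}(t^*)$, and so
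\begin{equation}\label{eq.dini}
\limsup_{\xi'\uparrow\xi}\frac{N_\xi-N_{\xi'}}{\xi-\xi'}\le\partial_\xi h_\xi(t^*).
\end{equation}
The right side is nonpositive by \eqref{eq.sens}, because $\hat g_\xi>0$ on $[0,t^*)$. A continuous function whose upper left derivative is everywhere nonpositive is nonincreasing. Hence $N^{(1)}\le N^{(0)}$.

If $y^{(1)}\ne y^{(0)}$, then either $m^{(1)}>m^{(0)}$, or the analytic function $\Phi^{(1)}-\Phi^{(0)}$ is positive almost everywhere. If system $1$ is also in case (b), the right side of \eqref{eq.dini} is negative at $\xi=1$, and the inequality is strict.\qed

\section{Proof of Theorem~\ref{thm.network}}\label{app.network}

Scale the step so that $\sigma=1$. All estimates below are uniform in $t\ge0$, in the inertias in $\mathcal M$, and in $L$. We first show that
\begin{equation}\label{eq.C1}
\frac{\partial\bar w}{\partial m_i}(t)=-(\hat g*\hat g)(t)+O(\lambda_1^{-1/2}).
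\end{equation}
Differentiate $\bar w(s)=\mu^TS(s)u$, using $\partial\mu/\partial m_i=(\ee_i-\mu)/m$ and $\partial S/\partial m_i=-T\ee_i\ee_i^TT$. By the symmetry of $T$,
\[
\frac{\partial\bar w}{\partial m_i}(s)=\frac{z_i-\mu^Tz}m-(T\mu)_i(Tu)_i .
\]
The decomposition \eqref{eq.decomp}, applied to the steps $u$ and $\mu$, gives $Tu=\hat g\one+sz$ and $T\mu=\hat g\one+Tq$. Therefore
\[
\frac{\partial\bar w}{\partial m_i}(s)+\hat g(s)^2=\frac{z_i-\mu^Tz}m-(s\hat g)z_i-(Tq)_i(Tu)_i .
\]
The function $s\hat g$ is the transform of a measure whose total variation is bounded on $\mathcal M$. So the first two terms are $O(\lambda_1^{-1/2})$ in the time domain, by \eqref{eq.bus}. The last term is a convolution, bounded by the product of the $\mathcal L_2$ norms of its factors. Since $C(\omega)\succeq d_{\min}I$, \eqref{eq.spec} gives
\[
\|Tu\|_2^2\le\frac{u^TM^{-1}u}{2d_{\min}},\qquad
\|Tq\|_2^2\le\frac1{2d_{\min}}\int_0^\infty\omega^2q^*Wq\,d\omega\le\frac{\sup_\omega|\omega q(j\omega)|^2}{2d_{\min}}\tr L^\dagger .
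\]
As $\tr L^\dagger\le(n-1)/\lambda_1$, this proves \eqref{eq.C1}.

Next we claim that there is an $\epsilon>0$ such that, throughout $\mathcal M$,
\begin{equation}\label{eq.near}
|h(t)|\ge N-2\epsilon\quad\Longrightarrow\quad t\le1/\epsilon,\quad h(t)>\epsilon,\quad(\hat g*\hat g)(t)\ge2\epsilon .
\end{equation}
Otherwise there is a sequence of violations with $\epsilon\to0$, along which we may assume that the total inertia converges to some $m<m_c$. The step responses then converge uniformly. By Theorem~\ref{thm.nadir}(b), the violating times converge to the first peak $t^*$ of the limit system. But $t^*$ is finite, $h(t^*)>0$ and $(\hat g*\hat g)(t^*)>0$. By continuity the conclusion of \eqref{eq.near} holds far along the sequence, a contradiction.

Choose $\Lambda$ so that the errors in \eqref{eq.coierr} and \eqref{eq.C1} are at most $\epsilon$ when $\lambda_1\ge\Lambda$. Then $|\bar w(t^*)|\ge N-\epsilon$, whereas $|\bar w|<N-\epsilon$ outside the compact set of times in \eqref{eq.near}. So $|\bar w|$ attains its supremum at a time $t_1$ in that set. There $\bar w(t_1)>0$ and $\partial\bar w(t_1)/\partial m_i\le-\epsilon$. As in \eqref{eq.dini}, the upper left derivative of $\|\bar w\|_\infty$ with respect to $m_i$ is at most $-\epsilon$. Finally, $\|\bar w\|_\infty$ is continuous in $m_i$, since the derivative \eqref{eq.C1} is uniformly bounded. It is therefore strictly decreasing.\qed

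\section{Proof of Proposition~\ref{prop.counter}}\label{app.counter}

\noindent\emph{Part (a).}
Begin with two swing machines joined by a line of weight $1$. Let $d_1=d_2=1$, $u=\ee_1$ and $(m_1,m_2)=\beta(\epsilon,1)$. From \eqref{eq.S},
\[
w_2(s)=\frac1{sP_\epsilon(s)},\qquad P_\epsilon(s)=s(m_1s+1)(m_2s+1)+(m_1+m_2)s+2 .
\]
As $\epsilon\to0$, two roots of $P_\epsilon$ converge to those of $P_0(s)=\beta s^2+(1+\beta)s+2$, and the third tends to $-\infty$. Thus $P_\epsilon$ is the product of a factor $\vartheta s+1$, with $\vartheta\to0^+$, and a quadratic tending to $P_0$. It follows that $w_2$ converges uniformly to the step response of $1/P_0$. By \eqref{eq.bus} and \eqref{eq.swingq}, $\epsilon\|w_1\|_\infty=O(\sqrt\epsilon)$. So $\bar w=(\epsilon w_1+w_2)/(1+\epsilon)$ has the same uniform limit.

For $\beta=1/6$ we have $P_0=(s+3)(s+4)/6$, and the limit is monotone with supremum $1/2$. For $\beta=1$ we have $P_0=s^2+2s+2$, and the supremum is $(1+e^{-\pi})/2$. Fix $\epsilon<1$ so small that $\|\bar w\|_\infty$ is larger for $\beta=1$ than for $\beta=1/6$.

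Now add to each bus a turbine with time constant $1$ and a small gain. Use the angle difference, the frequencies and the turbine states as coordinates. The state matrix is Hurwitz at zero gain and continuous in the gain, so the strict inequality persists for small positive gain. Moreover $m_c>d\tau_1=2>\beta(1+\epsilon)=m$ for all $\beta\le1$.

\medskip\noindent\emph{Part (b).}
Start from the lossless positive real function
\[
c^\circ(s)=\frac8{5s}+\frac{9s}{10s^2+25}.
\]
For $m$ near $1$, the step response of $1/(ms+c^\circ)$ is $h^\circ_m(t)=A_1\sin\Omega_1t+A_2\sin\Omega_2t$. The amplitudes and frequencies are continuous in $m$, and the $\pm j\Omega_k$ are the roots of $ms^4+\frac52(m+1)s^2+4$. Hence
\[
\frac{\Omega_2}{\Omega_1}+\frac{\Omega_1}{\Omega_2}=\frac54\Big(\sqrt m+\frac1{\sqrt m}\Big).
\]
At $m=1$ we have $h^\circ_1(t)=\frac12\sin t+\frac14\sin2t$, whose supremum norm is $3\sqrt3/8<3/4=A_1+A_2$. The displayed expression is strictly increasing for $m>1$. We can therefore choose $m^+>1$ for which $\Omega_2/\Omega_1$ is irrational and $A_1+A_2>3\sqrt3/8$. An irrational linear flow on the torus is dense, so $h^\circ_{m^+}(t_1)>3\sqrt3/8$ for some $t_1>0$.

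For $\epsilon>0$, the function $c(s)=\epsilon+c^\circ(s+\epsilon)$ satisfies Assumption~\ref{ass}. With $m=1$, its impulse response is $\hat g(t)=e^{-\epsilon t}\dot h^\circ_1(t)$, and so
\[
h(t)=e^{-\epsilon t}h^\circ_1(t)+\epsilon\int_0^te^{-\epsilon r}h^\circ_1(r)\,dr .
\]
This is an average of values of $h_1^\circ$, so $N\le3\sqrt3/8$. With $m=m^+$ and the same $c$, we have $h(t_1)\to h^\circ_{m^+}(t_1)$ as $\epsilon\to0$. For small $\epsilon$ the larger inertia therefore has the larger Nadir.\qed

\end{document}
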